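\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Two strengthenings of the Sidorenko property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph $G$ \emph{weakly dominates} $G'$ if, in every biregular host, the density of $G$ divided by its value in a random host is at least the corresponding ratio for $G'$. Coregliano and Razborov conjectured that a graph covered by their theorem on reflective tree decompositions weakly dominates every union of its bags.

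We disprove this conjecture. The counterexample has eight vertices and three bags, which is the smallest possible number of bags. The inequality fails by an unbounded factor, and the construction can be given any prescribed core. In the positive direction, we show that another strengthening of the Sidorenko property comes for free: every Sidorenko bigraph without isolated vertices satisfies Sidorenko's original inequality, in which each vertex carries its own weight function. We also determine when adding a path to a uniform theta graph always gives weak domination.
\end{abstract}

\section{Introduction}

A bipartite graph $G$ with a fixed bipartition, or \emph{bigraph}, is \emph{Sidorenko} if its homomorphism density satisfies $t(G,W)\ge(\int W)^{e(G)}$ for every non-negative kernel $W$. Sidorenko~\cite{sid91,sid93} conjectured that all bigraphs have this property. The conjecture has been verified for many families (see, for instance,~\cite{ckll,cor,hatami,kll,lisz,sz-info}), but a counterexample was recently announced by OpenAI~\cite{oai}. This makes it natural to ask which inequalities are preserved by the standard constructions of Sidorenko graphs, and which already follow from the Sidorenko property itself. Our results do not use the counterexample.

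Many Sidorenko graphs are obtained by gluing simple pieces along a tree. Conlon, Kim, Lee and Lee~\cite{ckll} did this with pieces that are themselves trees. Coregliano and Razborov~\cite{cr} allowed the pieces to contain a common \emph{core}, and expressed their result through the following comparison. Write
\[
\tau(G,W)=\frac{t(G,W)}{(\int W)^{e(G)}},
\]
and say that $G$ \emph{weakly dominates} $G'$ if $\tau(G,W)\ge\tau(G',W)$ for every non-zero biregular kernel $W$. Reflective tree decompositions and their cores are recalled in Definition~\ref{def:rtd}.

\begin{thm}[Theorem 3.5 in~\cite{cr}]\label{thm:cr}
Let $T$ be a reflective tree decomposition of a connected non-trivial bigraph $G$. Suppose that its core $H$ weakly dominates $G[U\cap U']$ for all adjacent bags $U,U'$. Then $G$ weakly dominates $H$.
\end{thm}

Equivalently, $G$ weakly dominates each single bag. Coregliano and Razborov conjectured that the same holds for unions of bags. They proposed this as a step towards a higher-order version of Theorem~\ref{thm:cr}, in the spirit of~\cite{ckll-higher,sz-info}.

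\begin{conj}[Conjecture 1 in~\cite{cr}]\label{conj:cr}
Under the hypotheses of Theorem~\ref{thm:cr}, the bigraph $G$ weakly dominates $G[\bigcup_{U\in\mathcal V}U]$ for every non-empty set $\mathcal V$ of bags.
\end{conj}

When there are at most two bags, the conjecture follows from Theorem~\ref{thm:cr}. Our first result, proved in Section~\ref{sec:counter}, shows that it fails for three bags, whatever the core.

\begin{thm}\label{thm:counter}
Let $H$ be either the empty bigraph or a connected bigraph of minimum degree at least two. There is a connected bigraph $G$ with a reflective tree decomposition whose tree is a path $U_1U_0U_2$ and whose core is $H$, such that
\begin{enumerate}[label=(\roman*)]
\item $H$ weakly dominates $G[U_0\cap U_1]$ and $G[U_0\cap U_2]$, and
\item for every $\eps>0$ there is a symmetric biregular kernel $W$ with
\[
\tau(G,W)<\eps\,\tau(G[U_0\cup U_1],W).
\]
\end{enumerate}
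In particular, Conjecture~\ref{conj:cr} is false.
\end{thm}

\begin{rem}
For the empty core, $G$ consists of $K_{2,4}$ and a four-cycle glued along an edge, and every bag induces a star. The conjecture therefore cannot be repaired by allowing a constant factor, by considering only symmetric kernels, by requiring $\mathcal V$ to span a subtree, or by restricting the core.
\end{rem}

In Section~\ref{sec:strong} we consider a strengthening that behaves in the opposite way. Sidorenko~\cite{sid91} originally worked with an inequality in which every vertex has its own weight function. Following Coregliano~\cite{cor}, call a bigraph $G$ with sides $V_1,V_2$ and $e$ edges \emph{strong Sidorenko} if, for every kernel $W$ and all bounded measurable non-negative functions $f_v$ and $g_w$,
\begin{equation}\label{eq:strong}
\int\prod_{vw\in E(G)}W(x_v,y_w)\prod_{v\in V_1}f_v(x_v)\prod_{w\in V_2}g_w(y_w)
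\ge\left(\int W(x,y)\prod_{v\in V_1}f_v(x)^{1/e}\prod_{w\in V_2}g_w(y)^{1/e}\right)^{e}.
\end{equation}
These bigraphs form exactly the class studied in~\cite{sid91}; see~\cite[Appendix B]{cor}. Taking $W=1$ and indicator functions as weights shows that \eqref{eq:strong} forces $e\ge\max\{|V_1|,|V_2|\}$, a condition that holds whenever there are no isolated vertices. We prove that nothing else separates \eqref{eq:strong} from the unweighted inequality. Here $\Ent$ denotes entropy.

\begin{thm}\label{thm:strong}
Let $G$ be a bigraph with sides $V_1,V_2$ of sizes $v_1,v_2\ge1$ and with $e\ge\max\{v_1,v_2\}$ edges. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ is Sidorenko.
\item For every pair $(X,Y)$ of finitely valued random variables, there is a random tuple $Z=(Z_u)_{u\in V(G)}$ such that $Z_v\sim X$ for $v\in V_1$, $Z_w\sim Y$ for $w\in V_2$, $(Z_v,Z_w)\sim(X,Y)$ for every edge $vw$, and
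\begin{equation}\label{eq:bethe}
\Ent(Z)\ge e\,\Ent(X,Y)-(e-v_1)\Ent(X)-(e-v_2)\Ent(Y).
\end{equation}
\item $G$ is strong Sidorenko.
\end{enumerate}
\end{thm}

The proof applies Sidorenko's inequality to graphs on sequences of a prescribed type. This construction is due to Szegedy~\cite{sz-sparse}, who used it to reduce Sidorenko's conjecture to edge-transitive hosts. The implication from (i) to (ii) is essentially his argument, and our contribution is to deduce (iii). Related results for spectral forms of Sidorenko's inequality appear in~\cite{lllz,zhao}.

In the eight-vertex example of Theorem~\ref{thm:counter}, two of the bags share four vertices. In Section~\ref{sec:theta} we study theta graphs, where weak domination is governed by parity. They show that Conjecture~\ref{conj:cr} also fails when every bag is a path and adjacent bags share only two vertices.

\subsection{Notation and definitions}

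A \emph{kernel} is a bounded measurable function $W:\Omega\times\Lambda\to[0,\infty)$, where $\Omega$ and $\Lambda$ are probability spaces. For a bigraph $G$ with sides $V_1,V_2$, put
\[
t(G,W)=\E\prod_{vw\in E(G)}W(x_v,y_w),
\]
where the points $x_v\in\Omega$ ($v\in V_1$) and $y_w\in\Lambda$ ($w\in V_2$) are independent. The empty bigraph has density one. The kernel is \emph{biregular} if $\E_yW(x,y)$ and $\E_xW(x,y)$ are almost everywhere constant. Since $\tau$ is invariant under scaling, we normalise biregular kernels so that $\int W=1$, and then $\tau=t$.

\begin{obs}\label{obs:leaf}
If $W$ is biregular, deleting a vertex of degree at most one from $G$ does not change $\tau(G,W)$.
\end{obs}

We write $W_k(x,y)$ for the density of a path with $k$ edges whose ends are mapped to $x$ and $y$. When $W$ is symmetric, $W_k$ is the kernel of the $k$th power of the operator $f\mapsto\E_yW(\cdot,y)f(y)$.

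For $S\subseteq V(G)$, the \emph{$2$-core of $G$ relative to $S$} is obtained by repeatedly deleting vertices outside $S$ of degree at most one. For $S=\emptyset$ this is the usual $2$-core.

\begin{defn}[\cite{cr}]\label{def:rtd}
A \emph{reflective tree decomposition} of a connected bigraph $G$ is a tree $T$ whose nodes, called \emph{bags}, are subsets of $V(G)$, such that
\begin{enumerate}[label=(\alph*)]
\item every vertex and every edge of $G$ lies in a bag;
\item the bags containing any given vertex span a subtree of $T$;
\item if $U,U'$ are adjacent bags and $S=U\cap U'$, then the $2$-cores of $G[U]$ and $G[U']$ relative to $S$ are isomorphic by a side-preserving map that fixes $S$ pointwise.
\end{enumerate}
The graphs $G[U]$ then have isomorphic $2$-cores, and this common bigraph is the \emph{core} of $T$.
\end{defn}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

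Our host is the lazy random walk on a complete bipartite graph. We choose its parameters so that most of the weight of $K_{2,4}$ comes from maps sending all six vertices to a single point. A walk of length three is unlikely to return to its starting point, so these maps have few extensions to the additional four-cycle.

Let $N\ge4$ be even, let $0<\mu<1/2$ and put $\lambda=1-2\mu$. Give $[N]$ the uniform measure and fix a function $s:[N]\to\{-1,1\}$ of mean zero. Define
\begin{equation}\label{eq:lazy}
W(x,y)=
\begin{cases}
\mu N&\text{if }x=y,\\
2(1-\mu)&\text{if }s(x)\ne s(y),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This kernel is symmetric and every row has mean one. Its operator has eigenvalue $1$ on the constants, eigenvalue $-\lambda$ on $s$, and eigenvalue $\mu$ on the orthogonal complement of these two functions. Hence
\begin{equation}\label{eq:powers}
W_k(x,y)=
\begin{cases}
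1+(-\lambda)^k+(N-2)\mu^k&\text{if }x=y,\\
1-(-\lambda)^k&\text{if }s(x)\ne s(y),\\
1+(-\lambda)^k-2\mu^k&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $0\le W_k(x,y)\le2$ whenever $x\ne y$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $G_0$ have sides $\{a_1,\dots,a_5\}$ and $\{b_0,b_1,b_2\}$. Join $b_0$ to $a_1,\dots,a_5$, join $b_1$ to $a_1,\dots,a_4$, and join $b_2$ to $a_1$ and $a_5$. If $H$ is empty, let $G=G_0$ and $B=\{a_1\}$. Otherwise, obtain $G$ from disjoint copies of $G_0$ and $H$ by identifying $a_1$ with a vertex on the same side of $H$, and let $B=V(H)$. The bags are
\[
U_0=B\cup\{a_2,a_3,a_4,a_5,b_0\},\qquad
U_1=B\cup\{a_2,a_3,a_4,b_1\},\qquad
U_2=B\cup\{a_5,b_2\}.
\]

We first check Definition~\ref{def:rtd} for the path $U_1U_0U_2$. Condition (a) is clear, and (b) holds because $U_1\cap U_2=B\subseteq U_0$. The $2$-core of $G[U_0]$ relative to $U_0\cap U_1$ is $G[U_0]-a_5$. Sending $b_0$ to $b_1$ identifies it with $G[U_1]$, which is its own relative $2$-core. Likewise, the $2$-core of $G[U_0]$ relative to $U_0\cap U_2$ is $G[U_0]-\{a_2,a_3,a_4\}$, and sending $b_0$ to $b_2$ identifies it with $G[U_2]$. So (c) holds.

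Each bag induces $H$ with a tree attached at $a_1$, or just a tree if $H$ is empty. Thus the core is $H$. Both $G[U_0\cap U_1]$ and $G[U_0\cap U_2]$ consist of $H$ and some isolated vertices, so (i) holds with equality by Observation~\ref{obs:leaf}.

We turn to (ii). Let $G'=G[U_0\cup U_1]=G-b_2$ and $G_0'=G_0-b_2$. For an integer $q\ge2$, let $W$ be the kernel \eqref{eq:lazy} with
\[
\mu=q^{-4},\qquad N=2q^{11}.
\]
The permutations of $[N]$ that preserve $W$ act transitively. So the density of $H$, conditional on the image of $a_1$, does not depend on that image, and
\[
t(G,W)=t(H,W)\,t(G_0,W),\qquad t(G',W)=t(H,W)\,t(G_0',W).
\]
Moreover $t(H,W)>0$, as $W$ is positive on the diagonal. It therefore suffices to compare $G_0$ with $G_0'$.

We have $\mu^2N=2q^3$, $\mu^3N=2/q$ and $1-\lambda^3\le6\mu$. So \eqref{eq:powers} gives, for every $y$,
\begin{equation}\label{eq:diag}
2q^3\le W_2(y,y)\le 2q^3+2\le3q^3,\qquad W_3(y,y)\le\frac{6}{q^4}+\frac2q\le\frac3q.
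\end{equation}
In particular, $W_3\le2$ everywhere.

Let $y$ and $y'$ denote the images of $b_0$ and $b_1$. In $G_0'$ the vertex $a_5$ is a leaf. Keeping only the terms with $y=y'$, we obtain
\begin{equation}\label{eq:lower}
t(G_0',W)=\E_{y,y'}W_2(y,y')^4\ge\frac{(2q^3)^4}{N}=8q.
\end{equation}
In $G_0$, let $x$ denote the image of $a_1$. The path $a_1b_2a_5b_0$ contributes $W_3(x,y)$, so
\begin{equation}\label{eq:G0}
t(G_0,W)=\E_{y,y'}\Big[W_2(y,y')^3\;\E_x\,W(x,y)W(x,y')W_3(x,y)\Big].
\end{equation}
If $y\ne y'$, the expression in brackets is at most $2W_2(y,y')^4\le32$. If $y=y'$, we separate the point $x=y$ from the points with $s(x)\ne s(y)$ and use \eqref{eq:diag} to get
\[
\E_x\,W(x,y)^2W_3(x,y)\le\frac{(\mu N)^2}{N}\cdot\frac3q+\frac12\cdot2^2\cdot2=6q^2+4\le7q^2.
\]
As $y=y'$ with probability $1/N$, it follows from \eqref{eq:G0} that
\[
t(G_0,W)\le32+\frac{(3q^3)^3\cdot7q^2}{2q^{11}}<128.
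\]
Together with \eqref{eq:lower}, this gives $\tau(G,W)<(16/q)\,\tau(G',W)$. Taking $q\ge16/\eps$ proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

We begin by collecting the facts about entropy that we need; see~\cite{ct}. Logarithms are natural, and random variables take values in finite sets. The \emph{type} of a sequence $z\in S^n$ is the distribution of $z_J$, where $J$ is uniform on $[n]$.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $X$ takes values in $S$, then $\Ent(X)\le\log|S|$, with equality when $X$ is uniform.
\item\label{E2} If $J$ is uniform on $[n]$ and independent of $(X_1,\dots,X_n)$, then
\[
\Ent(X_1,\dots,X_n)\le\sum_{j}\Ent(X_j)\le n\,\Ent(X_J).
\]
\item\label{E3} If $X$ takes values in $S$ and all its probabilities are multiples of $1/n$, then the number of sequences in $S^n$ whose type is the distribution of $X$ is $\exp(n\Ent(X)+O_S(\log(n+1)))$.
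\item\label{E4} If $F:S\to[0,\infty)$ is positive on the support of $X$, then
\[
\log\sum_{x\in S}F(x)\ge\E\log F(X)+\Ent(X),
\]
with equality when the distribution of $X$ is proportional to $F$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Setting all weight functions equal to one shows that (iii) implies (i).

Suppose that (i) holds. Let $(X,Y)$ take values in $\Omega\times\Lambda$, and let $\beta$ denote the right-hand side of \eqref{eq:bethe}. Assume first that the distribution of $(X,Y)$ is rational, and let $n$ be a large multiple of a common denominator. As in~\cite{sz-sparse}, define a bipartite graph $\Gamma$ as follows. Its sides are the set $A\subseteq\Omega^n$ of sequences whose type is the distribution of $X$, and the set $B\subseteq\Lambda^n$ of sequences whose type is the distribution of $Y$. Join $a\in A$ to $b\in B$ if the type of $((a_j,b_j))_{j\in[n]}$ is the distribution of $(X,Y)$.

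Apply (i) to the adjacency matrix of $\Gamma$, with uniform measures on $A$ and $B$. By \ref{E3}, the number of side-preserving homomorphisms from $G$ to $\Gamma$ is at least
\[
|A|^{v_1}|B|^{v_2}\left(\frac{e(\Gamma)}{|A||B|}\right)^{e}=\exp\big(n\beta+O(\log n)\big).
\]
Let $\Phi$ be a uniformly random such homomorphism, let $J$ be uniform on $[n]$ and independent of $\Phi$, and put $Z_u=\Phi(u)_J$. For every fixed value of $\Phi$, the definition of $\Gamma$ ensures that $Z$ has the required vertex and edge marginals. It therefore has them unconditionally. By \ref{E1} and \ref{E2},
\[
\Ent(Z)\ge\frac{\Ent(\Phi)}{n}\ge\beta-O\left(\frac{\log n}{n}\right).
\]
The distributions on the fixed finite set $\Omega^{V_1}\times\Lambda^{V_2}$ form a compact set, on which entropy and marginals are continuous. A subsequential limit as $n\to\infty$ thus satisfies (ii). Approximating an arbitrary distribution of $(X,Y)$ by rational ones and passing to a subsequence again proves (ii) in general.

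Now suppose that (ii) holds. Both sides of \eqref{eq:strong} are continuous under $L^1$-convergence of uniformly bounded non-negative functions. Approximating $W$, $f_v$ and $g_w$ by step functions, we may assume that $\Omega$ and $\Lambda$ are finite. Both sides are also continuous in the masses of the atoms, so we may take these to be rational. After splitting atoms, we may assume that both measures are uniform. Put
\[
h(x,y)=W(x,y)\prod_{v\in V_1}f_v(x)^{1/e}\prod_{w\in V_2}g_w(y)^{1/e}.
\]
If $h$ vanishes identically, there is nothing to prove. Otherwise, let $(X,Y)$ have distribution proportional to $h$, and let $Z$ be given by (ii).

Let $F$ be the integrand on the left of \eqref{eq:strong}. Each factor of $F$ involves one vertex or one edge. The conditions on the marginals of $Z$ therefore give $F(Z)>0$ almost surely, and
\[
\E\log F(Z)=e\,\E\log W(X,Y)+\sum_{v\in V_1}\E\log f_v(X)+\sum_{w\in V_2}\E\log g_w(Y)=e\,\E\log h(X,Y).
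\]
By \ref{E4} and \eqref{eq:bethe},
\begin{align*}
\log\sum_zF(z)&\ge e\big(\E\log h(X,Y)+\Ent(X,Y)\big)-(e-v_1)\Ent(X)-(e-v_2)\Ent(Y)\\
&\ge e\log\sum_{x,y}h(x,y)-(e-v_1)\log|\Omega|-(e-v_2)\log|\Lambda|.
\end{align*}
The second line uses the equality case of \ref{E4}, then \ref{E1} and the assumption $e\ge\max\{v_1,v_2\}$. Subtracting $v_1\log|\Omega|+v_2\log|\Lambda|$ from both sides gives $\log\int F\ge e\log\int h$, which is \eqref{eq:strong}.
\end{proof}

\section{Properties of theta graphs}\label{sec:theta}

Let $a,b\ge2$ have the same parity. Write $\Theta(a^m)$ for the bigraph consisting of $m$ internally disjoint paths of length $a$ between two vertices. Let $\Theta(b,a^m)$ be obtained by adding a path of length $b$ between the same two vertices. If $W$ is biregular with $\int W=1$, then
\begin{equation}\label{eq:theta}
t(\Theta(b,a^m),W)-t(\Theta(a^m),W)=\E_{x,y}\,\big(W_b(x,y)-1\big)W_a(x,y)^m.
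\end{equation}

\begin{prop}\label{prop:theta}
The bigraph $\Theta(b,a^m)$ weakly dominates $\Theta(a^m)$ for every $m\ge1$ if and only if $a=b$ or both $a$ and $b$ are even.
\end{prop}

\begin{proof}
Let $W$ be biregular with $\int W=1$. If $a=b$, then \eqref{eq:theta} is non-negative, since $\E W_a^{m+1}\ge\E W_a^m\cdot\E W_a$ and $\E W_a=1$.

Suppose that $a$ and $b$ are even. The function $D=W-1$ has mean zero in each variable, so $W_k-1=D_k$ for all $k$, where $D_k$ is defined in the same way as $W_k$. Cutting every path at its midpoint, we can write \eqref{eq:theta} as
\[
\E_{z_0,\dots,z_m}\Big(\E_x\,D_{b/2}(x,z_0)\prod_{i=1}^mW_{a/2}(x,z_i)\Big)^2\ge0.
\]

Finally, suppose that $a$ and $b$ are odd and distinct. Let $\rho=2$ if $b>a$ and $\rho=1/2$ otherwise, and put $\kappa=\rho^{(a+b)/2}$. In both cases $\rho^a<\kappa<\rho^b$. Let $\Omega$ have an atom $\omega$ of mass $\delta$ and four further atoms of equal mass. Let the pair of functions $(f_0,g_0)$ take the value $(M\sqrt\kappa,M)$ at $\omega$ and the four values $(\pm1,\pm1)$ at the other atoms. Applying the Gram--Schmidt process to $1,f_0,g_0$ gives orthonormal functions $1,f,g$. For fixed $M$, we have $f\to f_0$ and $g\to g_0$ pointwise as $\delta\to0$. Put
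\[
K^{(k)}(x,y)=f(x)f(y)-\rho^kg(x)g(y).
\]
In the limit $\delta\to0$ we have $K^{(k)}(\omega,\omega)=M^2(\kappa-\rho^k)$, while all other entries of $K^{(k)}$ are $O(M)$. So we can fix $M$ large and then $\delta$ small such that $K^{(a)}$ has its unique maximum at $(\omega,\omega)$ and $K^{(b)}(\omega,\omega)<0$.

Choose $\eps>0$ so that $W=1+\eps K^{(1)}$ is positive. Then $W$ is biregular, and orthonormality gives $W_k=1+\eps^kK^{(k)}$ for odd $k$. Hence $W_a$ is positive and has its unique maximum at a point where $W_b<1$. For large $m$ this point dominates \eqref{eq:theta}, which is then negative.
\end{proof}

\begin{example}
Start with a path $v_0v_1v_2v_3v_4$. Add $m-1$ paths of length three from $v_1$ to $v_4$ and one path of length four from $v_0$ to $v_4$. The result is $\Theta(5,3^m)$. Take the vertex sets of these $m+1$ paths as bags, arranged in a star whose centre is the original path. This is a reflective tree decomposition with empty core, and adjacent bags meet in two non-adjacent vertices. The union of all bags but the last induces $\Theta(3^m)$ with a pendant edge. By Proposition~\ref{prop:theta} and Observation~\ref{obs:leaf}, this gives another counterexample to Conjecture~\ref{conj:cr} for a suitable $m$.

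In fact $m=32$ suffices. Take the kernel \eqref{eq:lazy} with $N=30$ and $\mu=1/4$. In the three cases of \eqref{eq:powers}, which have probabilities $1/30$, $15/30$ and $14/30$, the pair $(W_3,W_5-1)$ equals
\[
\Big(\frac{21}{16},-\frac1{256}\Big),\qquad\Big(\frac98,\frac1{32}\Big),\qquad\Big(\frac{27}{32},-\frac{17}{512}\Big).
\]
Discarding the third case, we see that \eqref{eq:theta} is negative whenever $(7/6)^m>120$. This holds for $m=32$, since $(7/6)^8>3.4$ and $3.4^4>120$.
\end{example}

\section{Discussion and further research directions}

A bigraph is \emph{induced-Sidorenko} if it weakly dominates all of its induced subgraphs~\cite{cor,cr}. Such a bigraph is Sidorenko, because Sidorenko's inequality only needs to be checked on biregular kernels~\cite{cr}. For bigraphs without isolated vertices, Theorem~\ref{thm:strong} therefore gives
\[
\text{induced-Sidorenko}\ \Longrightarrow\ \text{Sidorenko}\ \Longleftrightarrow\ \text{strong Sidorenko}.
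\]
The first implication is strict. The bigraph $G_0$ of Section~\ref{sec:counter} is Sidorenko by Theorem~\ref{thm:cr}, but it does not weakly dominate its induced subgraph $K_{2,4}$.

Our two counterexamples share a mechanism. The homomorphisms of a union of bags concentrate on configurations that are atypical for a single bag, and the next bag is hard to attach to those configurations. A higher-order version of Theorem~\ref{thm:cr} therefore cannot rely on the normalised density increasing as bags are added. Keeping track of one specific random homomorphism, as in~\cite{ckll-higher,sz-info}, avoids this difficulty.

In both examples, adjacent bags meet in a set that induces a disconnected graph. We have not determined whether this is necessary.

\begin{ques}
Does Conjecture~\ref{conj:cr} hold when every bag induces a four-cycle and any two adjacent bags meet in an edge?
\end{ques}

Proposition~\ref{prop:theta} concerns all values of $m$ at once, and our proof does not locate the first failure.

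\begin{ques}
For distinct odd $a,b\ge3$, what is the least $m$ such that $\Theta(b,a^m)$ does not weakly dominate $\Theta(a^m)$?
\end{ques}

\end{document}
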